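\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hr}{\hat r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Stability and Formation of Far-field Layers\\ for Viscous and Heat-conductive Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider radially symmetric flows of a viscous, heat-conductive polytropic gas injected through a sphere in $\mathbb R^n$, $n\ge3$, with small boundary data. When the heat conductivity $\kappa$ is small, the stationary flow has a far-field layer at a distance of order $\kappa^{-1/(n-2)}$. We prove that this flow is asymptotically stable, with a threshold and bounds independent of $\kappa$, and that it also attracts the solutions starting near the gas at rest. We then justify the limit $\kappa\to0$ on the whole time axis. The layer forms on the time scale $\kappa^{-n/(n-2)}$, according to a logarithmic diffusion equation with a point source, and the stationary layer is the large-time limit of that equation.
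\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equations, inflow problem, asymptotic stability, vanishing heat conductivity limit, far-field layer, logarithmic diffusion
\item[{\it 2020 Mathematics Subject Classification:}] 35Q30, 35B35, 35B25, 76N06.
\end{description}

\section{Introduction}
Matsumura and Suzuki \cite{MS} discovered that the stationary inflow of a gas with small heat conductivity contains a \emph{far-field layer}, a transition region that recedes to infinity as the conductivity vanishes. In this paper we show that the layer is stable, and we determine how and when a time-dependent flow creates it.

Radially symmetric motions of a viscous, heat-conductive polytropic gas outside a ball in $\mathbb R^n$, $n\ge3$, obey
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+r^{1-n}(r^{n-1}\rho u)_r=0,\\
&\rho(u_t+uu_r)+p_r=\mu\big(r^{1-n}(r^{n-1}u)_r\big)_r,\\
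&c_V\rho(\theta_t+u\theta_r)+p\,r^{1-n}(r^{n-1}u)_r=\kappa r^{1-n}(r^{n-1}\theta_r)_r+\Psi,
\end{aligned}\right.
\end{equation}
where
\[
\Psi=2\nu u_r^2+2\nu(n-1)u^2/r^2+\lambda\big(u_r+(n-1)u/r\big)^2 .
\]
The unknowns are the density $\rho$, the radial velocity $u$ and the temperature $\theta$. The viscosities satisfy $\nu>0$ and $2\nu+n\lambda\ge0$, we put $\mu=2\nu+\lambda$, and $\kappa>0$ is the heat conductivity. We choose units in which the radius of the ball, the gas constant, and the far-field density and temperature equal $1$. Thus
\[
v:=1/\rho,\qquad p=\theta/v,\qquad c_V=1/(\gamma-1),\qquad c_p:=c_V+1,
\]
where $\gamma>1$ is the adiabatic exponent. The inflow problem is
\begin{equation}\label{bc}
(v,u,\theta)|_{r=1}=(v_-,u_-,\theta_-),\quad u_->0,\qquad
\lim_{r\to\infty}(v,u,\theta)=(1,0,1),
\end{equation}
with initial data $(v_0,u_0,\theta_0)$. We set
\begin{equation}\label{scales}
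\ve:=\frac{u_-}{v_-},\quad \delta:=\ve+|v_--1|+|\theta_--1|,\quad
L:=\Big(\frac\ve\kappa\Big)^{\frac1{n-2}},\quad T:=\frac{L^n}{\ve}=\frac{L^2}{\kappa}.
\end{equation}

For $\kappa=0$ and small $\delta$, there is a stationary \emph{limiting solution} $(v^0,u^0,\theta^0)$ with the given boundary values and with pressure $1$ at infinity. Both $v^0$ and $\theta^0$ tend to a constant $\theta^0_\infty$, which in general differs from $1$. It is proved in \cite{MS}, for $\gamma<2$ and small $\delta+\kappa/\ve^3$, that the stationary temperature equals $\theta^0(r)+\bar\Theta(r/L)-\theta^0_\infty$ up to a uniform error $O(\delta\kappa^{1/3})$, where
\begin{equation}\label{profile}
\bar\Theta(x):=1-(1-\theta^0_\infty)\phi(x),\qquad
\phi(x):=1-\exp\Big(-\frac{c_p}{n-2}\,x^{2-n}\Big).
\end{equation}

We recall what is known about the time-dependent problem. For an impermeable wall, global existence and large-time behavior were studied by Matsumura and Nishida \cite{MN}, Jiang \cite{J}, and Nakamura and Nishibata \cite{NN}. For a barotropic gas, the stationary inflows and outflows of Hashimoto and Matsumura \cite{HM1} were shown to be stable in \cite{HHN} and \cite{HNS}, respectively. For the heat-conductive gas, stationary solutions were constructed in \cite{HM2}, and their inviscid limit was found in \cite{H}. According to \cite{MS}, Huang, Nishibata and Matsumura proved stability of the stationary outflow. We know of no earlier stability theorem for the heat-conductive inflow.

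The limit $\kappa\to0$ at fixed viscosity was justified for one-dimensional periodic flows in \cite{GJ}. Logarithmic diffusion arises in the one-dimensional low Mach number limit \cite{HWW}. The picture of a quasi-steady inner region and an unsteady outer region is familiar from the formal theory of droplet evaporation \cite{CL}.

There are two obstacles to a theory uniform in $\kappa$. First, the layer is far from the state of rest in the usual energy norm. The $L^2$ distance is of order $\delta L^{n/2}$ when $n\ge5$, and it is infinite when $n=3,4$. Second, the injected gas meets the ambient gas along a front that steepens as it expands. One therefore cannot expect to control the temperature through a uniform $H^1$ bound.

Our proof has three ingredients.
\begin{enumerate}
\item An energy which contains the pressure and the heat flux, but not the $L^2$ norm of the temperature. It uses the effective viscous flux, as in Hoff \cite{Ho}, and a velocity corrected by the heat flux, as in Alazard \cite{A}.
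\item A comparison state built from stationary solutions with a slowly varying far-field temperature, together with a moving step reminiscent of the viscous contact wave \cite{HMX}.
\item A maximum principle. Once the acoustic part is removed, $v$ and $\theta$ behave like two temperatures relaxing to each other. A Stampacchia truncation of this system gains exactly the power of $\kappa$ that the gradient estimate loses.
\end{enumerate}

Throughout, $c$ and $C$ denote positive constants depending only on $n,\gamma,\nu,\mu$, unless we say otherwise. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms on $0<y<\infty$. An integral sign without limits means $\int_0^\infty dy$.

\section{Main Results}\label{S2}
We measure data in the mass coordinate $y=\int_1^r\rho\,r'^{\,n-1}dr'$, using the norm
\[
\|h\|_1^2:=\int\big(h^2+(1+y)^{2-2/n}h_y^2\big).
\]
When $v$ is bounded above and below, this is equivalent to the radial $H^1$ norm on the exterior domain. Let $(\bar v,\bar u,\bar\theta)$ be the stationary solution. We always assume that the initial data agree with \eqref{bc} at the boundary, and we consider two classes:
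\begin{align*}
&\text{Case I (near the stationary flow):}&&I_0:=\|(v_0-\bar v,\,u_0-\bar u,\,\theta_0-\bar\theta)\|_1<\infty,\\
&\text{Case II (near the gas at rest):}&&I_0:=\|(v_0-1,\,u_0,\,\theta_0-1)\|_1<\infty .
\end{align*}
By a strong solution we mean a solution with $v,\theta>0$ whose difference from the corresponding state is continuous in time with values in $H^1$. The last two components of this difference are also required to lie in $L^2_{\rm loc}(H^2)$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $\gamma>1$. There exist $\delta_0,C>0$, independent of $\ve$ and $\kappa$, such that the following holds whenever $\delta\le\delta_0$ and $0<\kappa\le\ve^2$.

The problem \eqref{ns}, \eqref{bc} has a stationary solution $(\bar v,\bar u,\bar\theta)$, which is the only one in a fixed $L^\infty$ neighborhood of the constant state. If $I_0\le\delta_0$ in Case I or in Case II, then the initial-boundary value problem has a unique global strong solution, and
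\begin{gather}
\sup_{t\ge0}\|(v-1,u,\theta-1)(t)\|_\infty\le C(\delta+I_0),\label{bound}\\
\lim_{t\to\infty}\ \sup_{r\ge1}\big|(v,u,\theta)(t,r)-(\bar v,\bar u,\bar\theta)(r)\big|=0 .\label{conv}
\end{gather}
In Case I we also have, in the mass coordinate,
\begin{equation}\label{lyap}
\sup_{t\ge0}\big\{\|u-\bar u\|^2+\|p-\bar p\|^2+\kappa\|r^{n-1}(\theta-\bar\theta)_y\|^2\big\}\le CI_0^2 .
\end{equation}
\end{thm}

Case II includes a gas that is initially at rest outside $r\le2$, so the flow has to create the layer. To describe this process, put $\tau=t/T$ and $x=r/L$, and consider
\begin{equation}\label{log}
\varrho_\tau+\theta^0_\infty\,x^{1-n}\varrho_x=\frac1{c_p}\,x^{1-n}\big(x^{n-1}(\log\varrho)_x\big)_x,\quad x>0,
\qquad \Theta:=1/\varrho .
\end{equation}
We call a smooth solution \emph{admissible} if it is bounded above and below by positive constants and satisfies
\begin{equation}\label{inner}
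\lim_{x_0\to0}\int_{\tau_1}^{\tau_2}\sup_{0<x\le x_0}|\Theta-\theta^0_\infty|^2\,d\tau=0
\end{equation}
on every bounded time interval. The drift in \eqref{log} is that of a point source, and \eqref{inner} fixes the temperature of the emitted gas. The profile $\bar\Theta$ is an admissible stationary solution.

\begin{thm}\label{thm2}
Fix boundary data and initial data as in Case II of Theorem \ref{thm1}, independent of $\kappa$.
\begin{enumerate}
\item[(i)] Equation \eqref{log} has a unique admissible solution that is continuous up to $\tau=0$ with $\Theta(0,x)=1$. As $\tau\to\infty$, $\Theta(\tau,x)\to\bar\Theta(x)$ uniformly on $x\ge x_0$, for every $x_0>0$.
\item[(ii)] For every $x_0>0$,
\[
\lim_{\kappa\to0}\ \sup_{t\ge0}\ \sup_{r\ge x_0L}\big\{|v(t,r)-\Theta(t/T,r/L)|+|\theta(t,r)-\Theta(t/T,r/L)|\big\}=0 .
\]
\item[(iii)] With $\theta^{\rm far}(t,r):=\Theta(t/T,r/L)-\theta^0_\infty$,
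\[
\lim_{\kappa\to0}\ \sup_{t_1\ge0}\ \frac1T\int_{t_1}^{t_1+T}\sup_{r\ge1}\big\{|v-v^0-\theta^{\rm far}|^2+|\theta-\theta^0-\theta^{\rm far}|^2\big\}\,dt=0 .
\]
\end{enumerate}
\end{thm}

Statement (iii) is the time-dependent form of the composite approximation in \cite{MS}. The stationary approximation becomes valid precisely on time scales longer than $T$.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm2}, let $\theta^0_\infty\ne1$, $x_0>0$ and $t_\kappa\ge0$. Then
\[
\lim_{\kappa\to0}\ \sup_{r\ge x_0L}|\theta(t_\kappa,r)-\bar\theta(r)|=0
\quad\text{if and only if}\quad \lim_{\kappa\to0}t_\kappa/T=\infty .
\]
\end{cor}

\begin{rem}\rm
In three dimensions, $L=\ve/\kappa$ and $T=\ve^2/\kappa^3$. Our range $\gamma>1$, $\kappa\le\ve^2$ contains the range $\gamma<2$, $\kappa\le\delta_0\ve^3$ of \cite{MS}. We do not treat $\kappa>\ve^2$, large data, or non-radial perturbations, and we claim no convergence rate in Theorem \ref{thm2}.
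\end{rem}

Section \ref{S3} rewrites the equations in the mass coordinate, and Section \ref{S4} constructs a family of stationary solutions. Sections \ref{S5} and \ref{S6} contain the energy estimates. Theorem \ref{thm1} is proved in Section \ref{S7}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{S8}.

\section{Reformulation and Preliminary}\label{S3}
\subsection{Reformulation}
In the variables $(t,y)$ the material derivative is $D:=\partial_t+\ve\partial_y$. Put
\begin{gather*}
V:=\frac{r^n}n=\frac1n+\int_0^yv,\qquad A:=r^{n-1},\qquad a:=\frac{A^2}v,\qquad n':=\frac{n-1}n,\qquad\beta:=2\nu n',\\
Q:=Au,\qquad G:=\frac{\mu Q_y}v-p+1,\qquad g:=\kappa a\theta_y .
\end{gather*}
Thus $Q$ is the volume flux, $G$ is the effective viscous flux, and $-g$ is the heat flux. Since $v\Psi=\mu Q_y^2/v-\beta(Q^2/V)_y$, the system \eqref{ns} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
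&Dv=Q_y,\qquad DV=Q,\qquad \mu Q_y=\theta-v+vG,\\
&DQ=A^2G_y+n'Q^2/V,\\
&c_VD\theta=g_y-Q_y+S,\qquad S:=GQ_y-\beta(Q^2/V)_y .
\end{aligned}\right.
\end{equation}

For fixed $\kappa$, the local theory of strong solutions is the usual one for inflow problems; compare \cite{MaNi,HHN}. One finds $v$ by integrating along the lines $y-\ve t={\rm const}$, and $(u,\theta)$ by solving linear radial parabolic equations. The iteration is bounded in $H^1$ and contracts in $L^2$ on a short time interval. Its length depends only on $\kappa$, the boundary data, the $H^1$ norm of the data, and their positive lower bounds.

The energy identities below are justified for strong solutions by averaging in $t$. Boundary terms at $y=\infty$ vanish along a sequence, because each of them, divided by $1+y$, is integrable.

\subsection{Preliminary}
We use the weights
\[
s:=1+y,\qquad \hr:=(1+ny)^{1/n},\qquad a_0:=\hr^{2n-2},\qquad \xi:=\frac{\hr}L,\qquad m:=\frac1{\hr}+\frac{\xi}{1+\xi^2}.
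\]
When $v$ is close to $1$, we have $r\simeq\hr$, $V\simeq s$ and $a\simeq A^2\simeq a_0$. The weight $m$ is concentrated near the boundary and near the layer. It satisfies
\begin{equation}\label{m}
m\le C,\qquad \int_1^\infty\frac my\,dy\le C,\qquad \frac1{a_0}\le \frac{Cm}s,\qquad -\Big(\frac{m^2}y\Big)_y\ge\frac{m^2}{3y^2}.
\end{equation}
The last inequality follows from $y|m_y|\le m/n$, which also shows that $m/y$ is decreasing.

Write $\av h:=y^{-1}\int_0^y|h|$. We need three forms of Hardy's inequality:
\begin{align}
&\|w\av h\|\le2\|wh\|&&\text{if $w\ge0$ is nonincreasing},\label{H1}\\
&\|h/(y+\ve)\|^2\le 2h(0)^2/\ve+8\|h_y\|^2,\label{H2}\\
&\|h/\hr\|+\|\hr^{(n-2)/2}h\|_\infty\le C\|\hr^{n-1}h_y\|&&\text{if $h(\infty)=0$}.\label{H3}
\end{align}
We also use $|h|\le|h(0)|+y^{1/2}\|h_y\|$, and $\|h/y\|\le2\|h_y\|$ when $h(0)=0$.

\section{Stationary Solutions}\label{S4}
We construct stationary solutions with $v(\infty)=\theta(\infty)=1+b$, where $b$ is a parameter. We write $\delta_b:=\delta+|b|$. The following lemma is what allows every $\gamma>1$.

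\begin{lem}\label{lin}
Let $\alpha_1:=\mu\ve\le1/2$ and $\alpha_2:=\kappa a_0/\ve$, with $\kappa\le\ve$. Given bounded continuous functions $F=(F_1,F_2)$ and numbers $X_1(0)$, $X_2(\infty)$, the system
\begin{equation}\label{linsys}
\alpha_1X_1'=X_2-X_1+F_1,\qquad \alpha_2X_2'=c_VX_2+X_1+F_2
\end{equation}
has a unique bounded solution. For $w=1$ and for $w=s^{-1}+\exp\big(-c_V\xi^{2-n}/(2n-4)\big)$,
\begin{equation}\label{linest}
\|X/w\|_\infty\le C\big(|X_1(0)|+|X_2(\infty)|+\|F/w\|_\infty\big).
\end{equation}
Moreover, there is a unique number $\theta^*$ for which \eqref{linsys} has a solution $X=(v-\theta^*,\theta-\theta^*)$ with $v(0)=v_-$, $\theta(0)=\theta_-$ and $\theta(\infty)=1+b$. It satisfies
\[
|\theta^*-1|\le C(|v_--1|+|\theta_--1|+|b|+\|F\|_\infty).
\]
\end{lem}

\begin{proof}
Consider the Riccati equation $k'=k(1+k)/\alpha_1-(1-c_Vk)/\alpha_2$. Its right side is negative at $k=0$. It is positive at $k=\min\{1/c_V,\alpha_1/\alpha_2\}$, which is a nonincreasing function of $y$. Solving backward from $k(y_1)=0$ and letting $y_1\to\infty$, we obtain a solution between these two barriers.

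With $W:=X_2+kX_1$ and $k_*:=c_V/\alpha_2+k/\alpha_1\in L^1$, the system becomes
\[
W'=k_*W+F_2/\alpha_2+kF_1/\alpha_1,\qquad \alpha_1X_1'=W-(1+k)X_1+F_1,
\]
with $W(\infty)=X_2(\infty)$. We solve the first equation backward and the second forward. Since $\int_y^\infty\alpha_2^{-1}=\xi^{2-n}/(n-2)$, both weights satisfy $-w/(2\alpha_1)\le w'\le c_Vw/(2\alpha_2)$. Multiples of $w$ are therefore barriers for both equations, which gives \eqref{linest}.

Finally, the condition $\theta(0)=\theta_-$ is a linear equation for $\theta^*$. Its coefficient is
\[
1+k(0)-e^{-\int k_*}\ge1-e^{-c_V/(n-2)} .\qedhere
\]
\end{proof}

\begin{pro}\label{stat}
There is $\eta_1>0$ with the following property. For $\delta,|b|\le\eta_1$ and $0<\kappa\le\ve^2$, the system \eqref{sys} has a stationary solution $(\bar v,\bar\theta)(y;b)$, with $\bar Q=\ve\bar v$, having the boundary values \eqref{bc} and the limit $(1+b,1+b)$. It is smooth in $b$ and unique in a fixed neighborhood of $(1,1)$. For a constant $\theta^*=\theta^*(b)=1+O(\delta_b)$,
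\begin{align}
|\bar v-\theta^*|+|\bar\theta-\theta^*|&\le C\delta_b\big(s^{-1}+e^{-c\xi^{2-n}}\big),\label{s1}\\
|\bar v-1-b|+|\bar\theta-1-b|+y|\bar\theta_y|&\le C\delta_b(1+\xi)^{2-n},\label{s2}\\
|\bar v_y|+|\bar\theta_y|&\le C\delta_b\,m/(y+\ve),\label{s3}\\
|\bar g|+y|\bar g_y|&\le C\delta_b\min\{\ve,\ \kappa a_0m/(y+\ve)\},\label{s4}\\
|\bar G|+y|\bar G_y|&\le C\ve^2/a_0 .\label{s5}
\end{align}
The $b$-derivatives of the quantities on the left obey the same bounds with $\delta_b$ replaced by $1$. Furthermore,
\begin{equation}\label{s6}
|\bar\theta-1-b+(1+b-\theta^*)\phi(\bar r/L)|\le C\delta_b/s .
\end{equation}
\end{pro}

\begin{proof}
We integrate the stationary equations for momentum and total energy. This gives the case $\sigma=1$ of
\begin{equation}\label{ode}
\mu\ve v'=\sigma(\theta-v+vG),\qquad \kappa a\theta'=\sigma g,\qquad g=\ve(c_V\theta+v-c_p\theta^*+N),
\end{equation}
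where $\theta^*$ is a constant of integration, $V=1/n+\sigma\int_0^yv$, and
\[
G=\ve^2\Big(\frac v{A^2}-\sigma n'\int_y^\infty\frac{v^2}{A^2V}\Big),\qquad N=\frac{\ve^2v^2}{2A^2}-vG+\frac{\beta\ve v^2}V .
\]
For real $\sigma$, this is the system satisfied by the dilated solution $y\mapsto(v,\theta)(\sigma y)$. We allow $\sigma-1$ and $b$ to be small complex numbers. Then \eqref{ode} has the form \eqref{linsys} with
\[
F_1=(\sigma-1)(X_2-X_1)+\sigma vG,\qquad F_2=(\sigma a_0/a-1)(c_VX_2+X_1)+\sigma (a_0/a)N .
\]
Suppose that $|\sigma-1|\le\eta_2$ and that $(v,\theta,\theta^*)$ lies in the $L^\infty$ ball of radius $\eta_2$ about $(1,1,1)$. Then $|F|\le C\eta_2|X|+C\ve/s$, and $F$ is holomorphic with Lipschitz constant $C(\eta_2+\ve)$. Fix $\eta_2$ small and then $\eta_1\ll\eta_2$. For $|b|<2\eta_1$, Lemma \ref{lin} defines a contraction of this ball. Its fixed point is holomorphic in $(\sigma,b)$ and lies within $C\delta_b$ of the center. Lemma \ref{lin} also shows that $\theta^*$ is close to $1$ for any solution close to $(1,1)$, so uniqueness follows.

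We next derive bounds valid for all these complex parameters. The weighted estimate \eqref{linest} gives \eqref{s1}. Clearly $|G|\le C\ve^2/a_0$ and $|g|\le C\ve\delta_b$. Integrating $\theta'=\sigma g/(\kappa a)$ from infinity gives the bound for $\theta-1-b$ in \eqref{s2}. Solving the first equation of \eqref{ode} forward gives the bound for $v-1-b$.

The first equation also gives $|v'|\le C\delta_b/\ve$. Hence
\[
g'=\frac{\sigma c_V\ve}{\kappa a}\,g+O(\delta_b)\quad\text{on }[0,2].
\]
Integrating backward from $y=2$, we find $|g|\le C\delta_b\kappa/\ve$ on $[0,1]$. Thus $|\theta'|\le C\delta_b/\ve$ there.

By uniqueness and analytic continuation, $y\partial_y=\sigma\partial_\sigma$ on $v,\theta,g,G$. Cauchy's estimate in $\sigma$, applied twice on shrinking discs, now yields the derivative bounds \eqref{s2}--\eqref{s5}. Here we use
\[
\min\big\{s^{-1}+e^{-c\xi^{2-n}},\,(1+\xi)^{2-n}\big\}\le Cm .
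\]
Cauchy's estimate in $b$ gives the bounds for the $b$-derivatives.

Put $\bar\pi:=\bar\theta-\bar v=\mu\bar Q_y-\bar v\bar G$. By \eqref{s3} and \eqref{s5},
\begin{equation}\label{s7}
|\bar\pi|+|\bar Q_y|\le C\delta_b\,\ve m/(y+\ve)\le C\delta_b/s .
\end{equation}
In the variable $\bar r$, the second equation of \eqref{ode} therefore reads
\[
\kappa\bar r^{n-1}\bar\theta_r=\ve c_p(\bar\theta-\theta^*)+O(\ve\delta_b/s).
\]
Variation of constants from infinity gives \eqref{s6}.
\end{proof}

For later use, we note that \eqref{m}, \eqref{s4} and $\kappa\le\ve^2$ imply
\begin{equation}\label{s8}
\int\frac{\bar g^2}{\kappa a_0}\le C\ve\delta_b^2 .
\end{equation}

\begin{lem}\label{kappa0}
As $\kappa\to0$, we have $\theta^*(b)\to\theta^0_\infty$, and $(\bar v,\bar\theta)(\cdot\,;b)\to(v^0,\theta^0)$ locally uniformly on $[0,\infty)$. Both limits are uniform in $|b|\le\eta_1$.
\end{lem}

\begin{proof}
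By \eqref{s3} and \eqref{s4}, subsequences converge to solutions of \eqref{ode} with $\sigma=1$, $g=0$, and both boundary values. This is the limiting problem. By \eqref{s1}, both components of such a solution tend to its constant $\theta^*$ at infinity.

The solution is unique. Indeed, let $[\,\cdot\,]$ denote the difference of two solutions. The equation $g=0$ at $y=0$ gives $[\theta^*]=O(\|[N]\|_\infty)$. Eliminating $\theta$, we get
\[
\mu\ve[v]'+\gamma[v]=O(\|[N]\|_\infty+\|[vG]\|_\infty)=O(\ve\|[v]\|_\infty).
\]
Since $[v](0)=0$, it follows that $[v]=0$.
\end{proof}

\section{Energy Estimates}\label{S5}
In this section $b$ is fixed with $|b|\le C\delta$, and bars refer to the corresponding stationary solution. We write $[X]:=X-\bar X$ and set
\begin{gather*}
\vp:=[v],\quad\zeta:=[\theta],\quad P:=[Q],\quad\Gamma:=[G],\quad f:=[g],\\
\pi:=\zeta-\vp,\qquad q:=\bar a/a-1,\qquad \vp^*:=|\vp|+\av\vp .
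\end{gather*}
The functions $\vp,\zeta,P,\pi,q$ vanish at $y=0$. Also $|[V]|\le y\av\vp$ and $|q|\le C\vp^*$. From \eqref{sys},
\begin{gather}
D\vp=P_y,\qquad \mu P_y=v\Gamma+\pi+\bar G\vp,\qquad A^{-2}DP=\Gamma_y+\cR,\label{p1}\\
c_VD\zeta=f_y-P_y+[S],\qquad D\pi=(\gamma-1)(f_y+[S])-\gamma P_y,\qquad \zeta_y=\frac f{\kappa a}+q\bar\theta_y,\label{p2}
\end{gather}
where $\cR:=n'[Q^2/(A^2V)]-\ve\bar Q_y[A^{-2}]$. We define
\begin{align*}
\cE&:=\|P/A\|^2+\|\Gamma\|^2+\|\pi\|^2+\int\Big(\frac{f^2}{\kappa a}+\frac{\ve m^2\vp^2}y\Big),\\
\cD&:=\|P_y\|^2+\|f_y\|^2+\|A\Gamma_y\|^2+\frac\ve\kappa f(t,0)^2+\|\ve m\vp/y\|^2,\qquad
\cB:=\int\frac\ve s\,\frac{f^2}{\kappa a}.
\end{align*}
These quantities are finite even though $\vp$ and $\zeta$ tend to $-b$ at infinity. We assume, for a small constant $\eta$, that
\begin{equation}\label{apriori}
\delta\le\eta,\qquad\|(v-1,\theta-1)\|_\infty\le\eta,\qquad\cE\le\eta^2 .
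\end{equation}

\begin{lem}\label{basic}
Write $[S]=\Gamma P_y+S_1$. Then $\|P_y\|\le C\cE^{1/2}$, and
\begin{gather}
\|P/y\|+\|(\Gamma,\pi)/\hr\|+\|f/(y+\ve)\|+\|\ve m\vp^*/y\|+\|(P/A,f/A,\Gamma)\|_\infty\le C\cD^{1/2},\label{b1}\\
\|s\cR\|+\|\hr S_1\|+\|\Gamma P_y\|+\|\hr D(\bar G\vp)\|\le C\eta\cD^{1/2},\label{b2}\\
\int|[S]|\,(|\Gamma|+|\pi|+|f_y|)\le C\eta\cD .\label{b3}
\end{gather}
\end{lem}

\begin{proof}
The bound for $P_y$ and the bound for $\pi$ in \eqref{b1} follow from the second equation in \eqref{p1}. The rest of \eqref{b1} follows from \eqref{H1}--\eqref{H3}, since $1/\ve\le\ve/\kappa$.

Next, $S=(G-2\beta Q/V)Q_y+\beta Q^2v/V^2$. By \eqref{s5} and \eqref{s7},
\begin{align}
s|\cR|&\le CA^{-2}\big\{(\ve+|P|)|P|+\ve^2\vp^*\big\},\label{Rpt}\\
s|S_1|&\le C(\ve+|P|)(|P_y|+|P|/s)+C\delta(|\Gamma|+|P|/s)+C\ve^2\vp^*/y,\notag\\
|D(\bar G\vp)|&\le C\ve^2a_0^{-1}(|P_y|+\ve|\vp|/y).\notag
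\end{align}
Now use $|P|\le C\eta s^{1/2}$, $\hr^3\le Cs$, and $\|P^2/A^2\|\le\|P/A\|\,\|P/A\|_\infty$. This gives \eqref{b2}. For \eqref{b3}, we use in addition
\[
\int|\Gamma P_y|(|\Gamma|+|\pi|)\le\|\Gamma\|_\infty\|P_y\|(\|\Gamma\|+\|\pi\|).\qedhere
\]
\end{proof}

The pressure itself is not dissipated in $L^2$. The next lemma shows that the term through which it enters is, up to small errors, a time derivative.

\begin{lem}\label{cross}
Let $F:=[g/p]$ and $\cK:=\frac\gamma2\|P/A\|^2-(\gamma-1)\int PF/A^2$. Then $\|F/A\|\le C\ve\cE^{1/2}$, and
\[
\int\Gamma\big(\gamma P_y-(\gamma-1)f_y\big)=-\ddt\cK+O(\eta^{1/2}\cD).
\]
\end{lem}

\begin{proof}
By \eqref{p1},
\[
\int\Gamma P_y=-\int\Gamma_yP=-\frac12\ddt\|P/A\|^2+\int P\Big(\cR+\frac12PD(A^{-2})\Big).
\]
The function $PD(A^{-2})$ obeys the same bound \eqref{Rpt} as $\cR$. Hence the last integral is $O(\eta\cD)$.

Next, $\int\Gamma f_y=-\Gamma f|_{y=0}-\int\Gamma_yf$. The boundary term is $O((\kappa/\ve)^{1/2}\cD)=O(\eta^{1/2}\cD)$. Since $1-1/p=(\theta-v)/\theta$,
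\[
|f-F|\le C|f|\,|\theta-v|+C\ve\delta(|\pi|+|\bar\pi\vp|).
\]
We have $\|\theta-v\|\le C\eta$, and \eqref{s7} gives $\|\bar\pi\vp\|^2\le C\min\{\cE,\cD\}$. It follows that
\[
\|F/A\|\le C\ve\cE^{1/2},\qquad \|F/s\|\le C\cD^{1/2},\qquad\|(f-F)/A\|\le C\eta\cD^{1/2}.
\]
Therefore
\[
\int\Gamma_yf=\int A^{-2}F\,DP+O(\eta\cD)=\ddt\int\frac{PF}{A^2}-\int P\,D\Big(\frac F{A^2}\Big)+O(\eta\cD).
\]

The reason for introducing $F$ is that $g/p=\kappa A^2(\log\theta)_y$ does not contain the rough factor $v$. Thus
\[
\frac F{A^2}=\kappa[\log\theta]_y+F_0,\qquad F_0:=-\frac{\bar g}{\bar p}[A^{-2}].
\]
By \eqref{s3} and \eqref{s4}, the function $DF_0$ obeys the bound \eqref{Rpt}. Moreover,
\[
\|D[\log\theta]\|\le C\|D\zeta\|+C\|\ve\bar\theta_y\zeta\|\le C\cD^{1/2}.
\]
We conclude that
\[
\int P\,D(F/A^2)=-\kappa\int P_y\,D[\log\theta]+\int P\,DF_0=O(\eta\cD).\qedhere
\]
\end{proof}

\begin{lem}\label{flux}
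We have
\[
\frac12\ddt\int\frac{f^2}{\kappa a}+\frac{\ve v_-}{2\kappa}f(t,0)^2+(\gamma-1)\int f_y(f_y-P_y)\le C\cB+C\eta\cD .
\]
\end{lem}

\begin{proof}
Apply $D$ to the last identity in \eqref{p2} and multiply by $f$. At $y=0$ we have $D\zeta=\ve\zeta_y=\ve v_-f/\kappa$. Integration by parts gives
\begin{equation}\label{fid}
\frac12\ddt\int\frac{f^2}{\kappa a}+\frac{\ve v_-}{2\kappa}f(t,0)^2+\int f_yD\zeta=\frac12\int\frac{f^2}{\kappa a}\frac{Da}a-\int fD(q\bar\theta_y).
\end{equation}
On the left we substitute for $D\zeta$ and use \eqref{b3}.

Since $q\bar\theta_y=\kappa^{-1}\bar g\,[1/a]$ and $D(1/a)=A^{-2}(Q_y-2n'vQ/V)$, the bounds \eqref{s4} and \eqref{s7} give
\[
|D(q\bar\theta_y)|\le\frac{C\delta m}{y+\ve}\Big(|P_y|+\frac{|P|}y+\frac{\ve\vp^*}y\Big).
\]
By \eqref{b1}, the last term of \eqref{fid} is $O(\delta\cD)$.

For the remaining term, put $w:=\ve/((y+\ve)s)$. Then
\[
|Da/a|\le C\big(\ve/s+\delta w+|P_y|+|P|/y\big).
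\]
The term $\ve/s$ produces $\cB$. For the term $w$, note that $|w_y|\le2w/(y+\ve)$ and $\|w\zeta\|+\|wq\|\le C\cD^{1/2}$. Hence
\[
\int\frac{wf^2}{\kappa a}=-\int\zeta(wf)_y-\int wfq\bar\theta_y\le C\cD .
\]
Finally, let $M:=\|f^2/(\kappa a)\|$. Then
\[
cM^2\le\int\frac{f^3}{\kappa a_0}\,\frac f{\kappa a}
=-\int\zeta\Big(\frac{f^3}{\kappa a_0}\Big)_y-\int\frac{f^3}{\kappa a_0}\,q\bar\theta_y\le C\eta M\cD^{1/2}.
\]
Thus $M\le C\eta\cD^{1/2}$, and the terms containing $P$ contribute $O(\eta\cD)$.
\end{proof}

\begin{pro}\label{energy}
If $\eta$ is small, there is a functional $\cE^\sharp\simeq\cE$ such that
\[
\partial_t\cE^\sharp+c\cD\le C\cB,\qquad|\partial_b\cE^\sharp|\le C\cE^{1/2}.
\]
\end{pro}

\begin{proof}
Apply $D$ to the second equation in \eqref{p1} and multiply by $\Gamma$. We have $DP=A^2(\Gamma_y+\cR)$, and $\mu DP=\ve v_-\Gamma$ at $y=0$. Therefore
\[
\frac12\ddt\int v\Gamma^2+\frac{\ve v_-}2\Gamma(t,0)^2+\mu\|A\Gamma_y\|^2
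=-\int\Big(\Gamma D\pi+\frac12Q_y\Gamma^2+\Gamma D(\bar G\vp)+\mu A^2\Gamma_y\cR\Big).
\]
Here $\int|Q_y|\Gamma^2\le\|P_y\|\|\Gamma\|\|\Gamma\|_\infty+C\delta\|\Gamma/\hr\|^2\le C\eta\cD$. Lemmas \ref{basic} and \ref{cross} give
\begin{equation}\label{e1}
\ddt\Big(\frac12\int v\Gamma^2+\cK\Big)+\mu\|A\Gamma_y\|^2\le C\eta^{1/2}\cD .
\end{equation}

Next, multiply the equation for $\pi$ by $\pi/v=\mu P_y/v-\Gamma-\bar G\vp/v$. This expression for $\pi$ also shows that $\int\pi^2|Q_y|\le C\eta\cD$. Using Lemma \ref{cross} again, we obtain
\begin{equation}\label{e2}
\ddt\Big(\frac12\int\frac{\pi^2}v+\cK\Big)+\mu\int P_y\big(\gamma P_y-(\gamma-1)f_y\big)\le C\eta^{1/2}\cD .
\end{equation}
Lastly, $D\vp=P_y$ and \eqref{m} give
\begin{equation}\label{e3}
\ddt\int\frac{\ve m^2\vp^2}y+\frac16\|\ve m\vp/y\|^2\le C\|P_y\|^2 .
\end{equation}

Add \eqref{e1}, \eqref{e2}, $\mu$ times the inequality of Lemma \ref{flux}, and a small multiple of \eqref{e3}. Since
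\[
P_y\big(\gamma P_y-(\gamma-1)f_y\big)+(\gamma-1)f_y(f_y-P_y)=P_y^2+(\gamma-1)(P_y-f_y)^2,
\]
the dissipation controls $\cD$. Let $\cE^\sharp$ be the resulting functional. It is equivalent to $\cE$ because $\|F/A\|\le C\ve\cE^{1/2}$.

The functional $\cE^\sharp$ is quadratic in $(P,\Gamma,\pi,f,F,\vp)$, with coefficients independent of $b$. By Proposition \ref{stat}, the $b$-derivatives of these six functions are bounded in the norms that occur. For $f$ we argue as in \eqref{s8}. For $\vp$ we use $|\partial_b\bar v|\le C\min\{1,y/\ve\}$, which gives
\[
\int\ve m^2(\partial_b\bar v)^2/y\le C\ve\log(1/\ve).
\]
This proves the second assertion.
\end{proof}

\section{Estimates in the Far Field}\label{S6}
It remains to bound the time integral of $\cB$. For this we compare $\theta$ with a time-dependent state $\bar\theta(\cdot\,;b(t))+\chi$. In Case I, the functions $b,B,\Phi,\chi$ below are all zero.

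\subsection{The comparison state in Case II}
Let $\mathsf B(\tau,x)$ be the radial solution of $c_p\mathsf B_\tau=\Delta\mathsf B$ in $\mathbb R^n$ with initial value $(1-\theta^*(0))\phi$. Put $\ell:=(1+\tau)^{1/2}$. The function $\phi$ is smooth on $\mathbb R^n$ and satisfies $|\nabla^i\phi|\le C_i(1+x)^{2-n-i}$. The heat kernel therefore gives
\[
|\nabla^i\mathsf B|\le C\delta(x+\ell)^{2-n-i},\qquad i=0,1,2 .
\]
Fix smooth monotone functions $j$ and $\Sigma$ such that $j=1$ on $[0,1]$, $j(\xi)=\xi$ for $\xi\ge2$, $\Sigma=0$ on $(-\infty,0]$, and $\Sigma=1$ on $[1,\infty)$. Define
\begin{gather*}
B(t,y):=\mathsf B(t/T,j(\xi)),\qquad b(t):=\mathsf B(t/T,1),\qquad\Phi:=\kappa a_0B_y,\qquad\chi:=\chi_0+\chi_1,\\
\chi_0:=\bar\theta(y;B)-\bar\theta(y;b),\qquad
\chi_1:=\big(1-\theta^*(b(0))\big)\,\Sigma(2-\xi)\,\Sigma\Big(\frac{y-\ve t}{\xi^{1/2}s}\Big).
\end{gather*}
The function $\chi_0$ accounts for the slow spreading of the tail of the layer. The step $\chi_1$ follows the front of the injected gas. Both vanish at $y=0$.

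For $\xi\le1$ we have $B=b$ and $\chi_0=\Phi=0$. For $\xi\ge1$, radial symmetry and \eqref{s2} give
\begin{equation}\label{Bb}
\begin{gathered}
|B_\xi|/\xi+|B_{\xi\xi}|+|B_\tau|\le C\delta(\xi+\ell)^{-n},\\
|B-b|+|\chi_0|+\xi^{n-1}|(\chi_0-B)_\xi|\le C\delta\,\xi^2\ell^{2-n}(\xi+\ell)^{-2}.
\end{gathered}
\end{equation}
Also $|b|\le C\delta\ell^{2-n}$ and $|\dot b|\le C\delta T^{-1}\ell^{-n}$. In particular, $\int_0^\infty|\dot b|\,dt\le C\delta$.

\subsection{The lower-order estimate}
From now on, bars and perturbations refer to $b=b(t)$. Put
\begin{gather*}
z:=\zeta-\chi,\qquad h:=c_pz-\pi,\qquad\tilde f:=f-\Phi,\qquad\omega:=\frac\ve s+\frac\Lambda T,\\
\cH:=\int\omega h^2,\qquad\cZ:=\int\Big(\omega\kappa a_0z_y^2+\frac{\ve^2z^2}{s^2}\Big).
\end{gather*}
The large constant $\Lambda$ is fixed below and depends only on $n,\gamma,\nu,\mu$. By \eqref{p1} and \eqref{p2},
\begin{equation}\label{heq}
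Dh=\tilde f_y+[S]+\cR_*,\qquad \tilde f=\kappa az_y+E,
\end{equation}
where, with $\Xi:=\partial_b\bar\theta(y;B)$,
\begin{align*}
\cR_*&:=(\Phi_y-c_pB_t)+c_p(1-\Xi)B_t-c_p\ve\chi_{0y}+\dot b\,\partial_b\bar\pi-c_pD\chi_1,\\
E&:=\bar g(a/\bar a-1)+\kappa(a-a_0)B_y+\kappa a(\chi-B)_y .
\end{align*}
We denote by $\cC$ any nonnegative function of $t$ with $\int_0^\infty\cC\,dt\le C\delta^2$. In Case I it is zero. A basic example is $\delta^2\ve T^{-1}\ell^{-3}$. In the computations we use
\[
dy=\ve T\xi^{n-1}d\xi,\qquad \kappa a_0X_y^2=X_\xi^2/T .
\]

\begin{lem}\label{res}
Under \eqref{apriori},
\begin{gather*}
\|\cR_*\|^2+\|\Phi_y\|^2+\int\frac\ve s\frac{\Phi^2}{\kappa a}\le\cC,\qquad
T^{-1/2}\int_0^\infty\|\cR_*\|\,dt\le C\delta,\\
\int\frac{\omega E^2}{\kappa a}\le C\delta^2(\cD+\cZ)+\cC .
\end{gather*}
\end{lem}

\begin{proof}
\emph{The step.} The function $\chi_1$ vanishes unless $\xi\le2$ and $t\le2^nT$. For each $y$, the argument of its last factor lies in $[0,1]$ during a time at most $\xi^{1/2}s/\ve$. During that time,
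\[
|D\chi_1|\le C\delta\ve/s,\qquad |\chi_{1y}|\le C\delta/(\xi^{1/2}s).
\]
The cutoff $\Sigma(2-\xi)$ contributes the same bounds on $1\le\xi\le2$, for a time $O(T)$. On $\xi\le2$ we have $\omega\kappa a_0\le C\ve^2\xi^{n-2}$. Hence
\[
\int_0^\infty\!\!\int\big((D\chi_1)^2+\omega\kappa a_0\chi_{1y}^2\big)\,dt\le C\ve\delta^2\int_{\xi\le2}(\xi^{1/2}+\xi^{n-5/2})\frac{dy}s\le C\ve\delta^2 .
\]
Schwarz's inequality in $t$ then bounds $T^{-1/2}\int_0^\infty\|D\chi_1\|dt$ by $C\delta$.

\emph{The other terms of $\cR_*$, and $\Phi$.} We have $\Phi_y=c_pB_t$ for $\xi\ge2$. By \eqref{s2} and \eqref{Bb}, the first three terms of $\cR_*$ are bounded by
\[
C\delta T^{-1}(1+\xi)^{2-n}\ell^{2-n}(\xi+\ell)^{-2}.
\]
Their squared norm is thus at most $C\delta^2\ve T^{-1}\ell^{-5}$. The same is true of the fourth term, because $\|\partial_b\bar\pi\|\le C$ and $T^{-1}\le\ve$. This gives both bounds for $\cR_*$. By \eqref{Bb}, the two quantities involving $\Phi$ are at most $C\delta^2\ve T^{-1}\ell^{-3}$.

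\emph{The error $E$.} Put $w_\ell:=T^{-2}(\xi+\ell)^{2-2n}$, and let $w_1\ge w_\ell$ be the same weight with $\ell=1$. Since $w_1\le\kappa T^{-1}\hr^{-2}$ and $\vp=z-\pi+\chi$, the bounds \eqref{H3}, \eqref{b1} and \eqref{Bb} give
\begin{equation}\label{w1}
\int w_1\vp^2\le C(\cZ+\cD)+C\int w_1\chi^2\le C(\cZ+\cD)+\cC .
\end{equation}
By \eqref{s4},
\[
\frac{\omega\bar g^2}{\kappa a}\le C\delta^2\frac{\ve^2m^2}{y^2}\quad(\xi\le1),\qquad
\frac{\omega\bar g^2}{\kappa a}\le C\delta^2w_1\quad(\xi\ge1).
\]
Together with \eqref{H1} and \eqref{w1}, this controls the first term of $E$.

For the second term, we have $\omega\kappa a_0B_y^2\le C\delta^2w_\ell$ and $|a/a_0-1|\le C(|v-1|+\av{v-1})$. Write $v-1=\vp+(\bar v-1)$. We use \eqref{H1}, \eqref{w1}, and
\[
\int w_\ell(\bar v-1)^2\le \frac{C\delta^2\ve}T\int_0^\infty\frac{\ell^{4-2n}+(1+\xi)^{4-2n}}{(\xi+\ell)^{2n-2}}\,\xi^{n-1}d\xi\le\frac{C\delta^2\ve}{T\ell^3}.
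\]
For the third term, $\chi_1$ has already been treated, and \eqref{Bb} gives
\[
\int\omega\kappa a_0(\chi_0-B)_y^2\le\frac{C\delta^2\ve}T\ell^{4-2n}\int_1^\infty\frac{\xi^{5-n}}{(\xi+\ell)^4}\,d\xi\le\frac{C\delta^2\ve}{T\ell^3}.\qedhere
\]
\end{proof}

\begin{pro}\label{lower}
Assume \eqref{apriori} and $\cH\le\eta^2$, with $\eta$ small. Then
\[
\ddt\cH+c\cZ\le C\eta^{1/2}\cD+\cC+CT^{-1/2}\|\cR_*\|\cH^{1/2},\qquad\cB\le C\cZ+C\delta^2\cD+\cC .
\]
\end{pro}

\begin{proof}
By \eqref{heq} and Lemma \ref{res},
\begin{equation}\label{ft}
\int\frac{\omega\tilde f^2}{\kappa a}\le C\cZ+C\delta^2\cD+\cC .
\end{equation}
Together with the bound for $\Phi$, this proves the estimate for $\cB$.

Multiplying \eqref{heq} by $\omega h$, we get
\[
\frac12\ddt\cH+\frac12\|\ve h/s\|^2=-c_p\int(\omega z)_y\tilde f-\int\omega\pi\tilde f_y+\int\omega h([S]+\cR_*).
\]
On the left, $\|\ve h/s\|^2\ge\frac12\|\ve z/s\|^2-C\ve^2\cD$. The first term on the right is at most
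\[
-\frac{c_p}2\int\omega\kappa az_y^2+C\int\frac{\omega E^2}{\kappa a}+C\int\frac{\ve^2z^2}{s^2}\xi^{n-2},
\]
with $C$ independent of $\Lambda$. The part of the last integral over $\xi\le c_0$ is absorbed if $c_0$ is small. By \eqref{H3}, the part over $\xi\ge c_0$ is at most
\[
Cc_0^{-n}\frac\kappa T\|z/\hr\|^2\le \frac{C}{c_0^{n}\Lambda}\int\omega\kappa az_y^2 .
\]
We fix $\Lambda$ so large that this is absorbed too.

Consider next $\int\omega\pi\tilde f_y$. The part $\ve/s$ of $\omega$ contributes at most $C\ve\cD+\cC$. For the constant part, write
\[
\pi=\{\mu P_y-\bar G\vp+(\theta-v)\Gamma\}-\theta\Gamma .
\]
The expression in braces has norm $O(\cD^{1/2})$. Moreover,
\[
\Big|\int\theta\Gamma\tilde f_y\Big|=\Big|\theta_-\Gamma f|_{y=0}+\int(\theta\Gamma_y+\theta_y\Gamma)\tilde f\Big|
\le C\cD+C\cD^{1/2}\Big(\int\frac{\tilde f^2}{\kappa a}\Big)^{1/2},
\]
because $\int\kappa a\theta_y^2\le C\eta^2$ by \eqref{s8}. In view of \eqref{ft} and $T^{-1}\le\eta$,
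\[
\Big|\int\omega\pi\tilde f_y\Big|\le C\eta^{1/2}(\cD+\cZ)+\cC .
\]

Finally, $\|\omega h\|\le C\eta$. Also $\|\omega h/\hr\|^2\le C(\cZ+\cD)$, by \eqref{H3} and $\kappa T\ge1$. Hence
\begin{gather*}
\int\omega|h|\,|[S]|\le\|\omega h\|\|\Gamma\|_\infty\|P_y\|+\|\omega h/\hr\|\|\hr S_1\|\le C\eta(\cD+\cZ),\\
\int\omega|h||\cR_*|\le\frac14\|\ve h/s\|^2+\|\cR_*\|^2+CT^{-1/2}\|\cR_*\|\cH^{1/2}.
\end{gather*}
Collecting these estimates proves the proposition.
\end{proof}

Put $\delta_1:=\delta+I_0$.

\begin{lem}\label{init}
At $t=0$, we have $\cE+\cH\le CI_0^2$ in Case I, and $\cE+\cH\le C\delta_1^2$ in Case II.
\end{lem}

\begin{proof}
In Case I, use the identities
\[
P=A(u-\bar u)+\bar Q(A/\bar A-1),\qquad f=\kappa a(\zeta_y-q\bar\theta_y)
\]
and the second equation in \eqref{p1}, together with \eqref{H1}, \eqref{s7}, \eqref{s8} and $\omega\le C\ve$.

In Case II, the contributions of the data and of the stationary solution to $P$, $\Gamma$, $\pi$ and $f$ are separately $O(\delta_1)$ in the norms of $\cE$. Also $|\vp|\le C\delta_1\min\{1,y^{1/2}+y/\ve\}$. Thus $\cE\le C\delta_1^2$.

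To bound $\cH$, write $z=\theta_0-1+z_*$, where $z_*:=1-\bar\theta(y;B)-\chi_1$. For $y\ge1$ and $\xi\le1/4$, we have $z_*=\theta^*(b(0))-\bar\theta(y;b(0))$. By \eqref{s1}, it follows that $|z_*|\le C\delta m$ on the whole region $\xi\le2$.

For $\xi\ge2$, the bounds \eqref{s2} and \eqref{s6} give
\begin{gather*}
\bar\theta(y;B)=\bar\theta(y;0)+B+O(\delta\xi^{4-2n}),\\
\bar\theta(y;0)=1-(1-\theta^*(0))\phi(\xi)+O(\delta\xi^{4-2n}+\delta/s).
\end{gather*}
In the second line we used $|\bar r/\hr-1|\le C\av{\bar v-1}\le C\delta\xi^{2-n}$, valid for $b=0$. The leading tails cancel by the choice of $\mathsf B(0,\cdot)$, so that $|z_*|\le C\delta(\xi^{4-2n}+1/s)$. Since $n\ge3$, we conclude that $\int\omega z_*^2\le C\ve\delta^2$.
\end{proof}

We now add a large multiple of the inequality in Proposition \ref{lower} to the inequality in Proposition \ref{energy}. The dependence of $b$ on $t$ adds the term $\dot b\,\partial_b\cE^\sharp=O(|\dot b|\cE^{1/2})$. We fix $\eta$ small and integrate in time. As long as \eqref{apriori} and $\cH\le\eta^2$ hold on $[0,t_1]$, we obtain
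\begin{equation}\label{main}
\sup_{t\le t_1}(\cE+\cH)+\int_0^{t_1}(\cD+\cZ)\,dt\le C\delta_1^2 .
\end{equation}
In Case I, the right side can be replaced by $CI_0^2$.

\section{Asymptotic Stability}\label{S7}
The estimate \eqref{main} controls the gradient of $\theta$ only through
\begin{equation}\label{grad}
\kappa\|A\theta_y\|^2\le C\delta_1^2 .
\end{equation}
Nevertheless, it implies a pointwise bound that is uniform in $\kappa$.

\begin{pro}\label{linf}
If $\eta$ is small, $\delta_1\le\eta$, and \eqref{apriori} and \eqref{main} hold on $[0,t_1]$, then $\|(v-1,\theta-1)\|_\infty\le C\delta_1$ on $[0,t_1]$.
\end{pro}

\begin{proof}
\emph{Step 1: removal of the acoustic part.} Define
\[
J(t,y):=\frac1\mu\int_0^te^{-\gamma(t-t')/\mu}\,\Gamma\big(t',(y-\ve(t-t'))_+\big)\,dt',
\]
so that $\mu DJ+\gamma J=\Gamma$. By \eqref{main} and Young's inequality, the function $\|J\|_\infty+\|AJ_y\|$ is $O(\delta_1)$ both in $L^2(0,t_1)$ and in $L^\infty(0,t_1)$. Put
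\[
w:=ve^{-J},\qquad\vartheta:=\theta e^{(\gamma-1)J},\qquad d:=\vartheta-w,\qquad\cD_*:=\cD+\|J\|_\infty^2 .
\]
A computation from \eqref{sys} gives
\begin{align*}
\mu Dw&=\vartheta e^{-\gamma J}-w+\gamma Jw+w\bar G,\\
c_VD\vartheta&=e^{(\gamma-1)J}(g_y+S)-e^{\gamma J}Dw+(\vartheta-we^{\gamma J})DJ .
\end{align*}
We have $|Q_y|\le C(|d|+|J|+|G|)$ and $|S|\le C(Q_y^2+G^2+Q^2/s^2)$. The terms that are linear in $J$ or $\Gamma$ cancel, and we are left with
\begin{equation}\label{two}
\begin{gathered}
Dw=\frac d\mu+e_1,\qquad c_VD\vartheta=e^{(\gamma-1)J}g_y-\frac d\mu+e_2,\\
|e_1|+|e_2|\le C\big(d^2+\ve^2A^{-2}+\cD_*\big).
\end{gathered}
\end{equation}

\emph{Step 2: truncation.} Let
\[
K:=1+M_0\delta_1+M_1\ve(1-r^{2-n})+M_2\int_0^t\cD_*\,dt',\qquad Z_1:=(\vartheta-K)_+,\quad Z_2:=(w-K)_+ .
\]
For large $M_0$, the functions $Z_i$ vanish at $t=0$, at $y=0$, and for large $y$. We have
\[
DK=(n-2)M_1\ve Q/A^2+M_2\cD_*,\qquad \ve Q/A^2\ge\tfrac12\ve^2A^{-2}-C\cD .
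\]
Choose $M_1$, and then $M_2$, large. Then $\min\{1,c_V\}DK$ dominates the part $C(\ve^2A^{-2}+\cD_*)$ of the errors in \eqref{two}.

The remaining error is absorbed by the relaxation terms, because
\[
d^2(Z_1+Z_2)\le C\eta\,d\,(Z_1-Z_2).
\]
Indeed, if both $Z_i$ are positive, then $Z_1-Z_2=d$ and $Z_i\le C\eta$. If only one of them is positive, then $d(Z_1-Z_2)=|d|(Z_1+Z_2)$ and $|d|\le C\eta$.

Multiply the equations in \eqref{two} by $Z_2$ and $Z_1$, respectively, and add them. With $\tilde J:=(\gamma-1)J$, we find
\[
\frac12\ddt\int(c_VZ_1^2+Z_2^2)\le-\kappa\int a\,(Z_{1y}+Z_1\tilde J_y)(Z_{1y}+K_y-\vartheta\tilde J_y).
\]
The function $aK_y=(n-2)M_1\ve$ is constant. Hence $\int aK_yZ_{1y}=0$, and by \eqref{H3},
\[
\Big|\int aK_yZ_1\tilde J_y\Big|\le C\ve\|AZ_{1y}\|\|AJ_y\| .
\]
The right side of the differential inequality is therefore at most $C\kappa\|AJ_y\|^2$. Consequently,
\[
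\|Z_1\|^2\le C\kappa\delta_1^2 .
\]

\emph{Step 3: interpolation.} By \eqref{grad}, $\|Z_{1y}\|\le C\kappa^{-1/2}\delta_1$. The powers of $\kappa$ cancel:
\[
\|Z_1\|_\infty^2\le2\|Z_1\|\|Z_{1y}\|\le C\delta_1^2 .
\]
Thus $\theta\le1+C\delta_1$. The same argument with the level $2-K$ and the negative parts gives $\theta\ge1-C\delta_1$. The bound for $v$ follows by integrating $\mu Dv+v=\theta+vG$ along the lines $y-\ve t={\rm const}$, since $\|G\|_\infty\le C(\ve^2+\cD^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The stationary solution is given by Proposition \ref{stat} with $b=0$. Take $\delta_0\ll\eta$. Then \eqref{main} and Proposition \ref{linf} improve the a priori assumptions, so these hold as long as the solution exists. Since $\|u\|_\infty\le C(\ve+\|P_y\|)$, we obtain \eqref{bound}.

For fixed $\kappa$, the estimate \eqref{main} and the equations bound the $H^1$ norms of the perturbations of $u$ and $\theta$ on bounded time intervals. They also bound the $L^2$ norm of the perturbation of $v$. For $v_y$ we have
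\[
\mu Dv_y+v_y=\theta_y+vG_y+Gv_y,\qquad \mu\ve v_y|_{y=0}=\theta_--v_-+v_-G|_{y=0}.
\]
The norms $\|AG_y\|$ and $\|G\|_\infty$ are locally square integrable in $t$. Gronwall's inequality therefore bounds $\|Av_y\|$ on bounded time intervals, and the solution is global.

In Case I, we have $\int\ve\vp^2/y\le C(\cE+\cH)\le CI_0^2$. Then \eqref{lyap} follows from \eqref{H1}, \eqref{s4}, \eqref{s7} and the identities
\[
u-\bar u=P/A+\bar Q[1/A],\qquad p-\bar p=\pi/v+\bar\pi[1/v],\qquad \zeta_y=f/(\kappa a)+q\bar\theta_y .
\]

It remains to prove \eqref{conv}, for fixed $\kappa$. Let $\psi(y)$ be a smooth cutoff function. By \eqref{main}, \eqref{p1} and \eqref{p2}, the function $\int\psi(\zeta^2+P^2)$ and its time derivative are integrable on $(0,\infty)$. Hence this function tends to zero. The norms $\|\zeta_y\|$ and $\|P_y\|$ are bounded, so $\zeta$ and $P$ tend to zero locally uniformly.

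By \eqref{grad} and \eqref{H3}, we have $|\theta-1|+|P/A|\le C_\kappa\hr^{1-n/2}$. Since also $b(t)\to0$, it follows that $\|\zeta\|_\infty+\|P/A\|_\infty\to0$. The equation
\begin{equation}\label{relax}
\mu D\vp+\vp=\zeta+v\Gamma+\bar G\vp-\mu\dot b\,\partial_b\bar v
\end{equation}
then gives $\|\vp\|_\infty\to0$. Finally, $\|r/\bar r-1\|_\infty\to0$, and $\bar v,\bar u,\bar\theta$ are Lipschitz functions of $\log r$. Thus the convergence also holds in the variable $r$.
\end{proof}

\section{Vanishing Heat Conductivity Limit}\label{S8}
In this section the data are fixed, and constants may depend on $\ve$. We start with a comparison principle for \eqref{log}.

\begin{lem}\label{comp}
Let $\varrho_1,\varrho_2$ be admissible solutions of \eqref{log}. Then $\int_0^\infty(\varrho_1-\varrho_2)_+x^{n-1}dx$ is nonincreasing in $\tau$. If $\varrho$ is admissible and $\varrho(0,\cdot)=1$, then $\int_0^\infty|\varrho(\tau)-1|x^{n-1}dx\le C\tau$.
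\end{lem}

\begin{proof}
Let $W:=(\varrho_1-\varrho_2)_+$ and $W':=(\log(\varrho_1/\varrho_2))_+\le CW$. Kato's inequality gives
\[
W_\tau+\theta^0_\infty x^{1-n}W_x\le c_p^{-1}\Delta W' .
\]
Test this with $\psi:=\exp(-(1+x^2/x_1^2)^{1/2})$, cut off in $x\le x_0$. The cutoff produces terms bounded by $C\sup_{x\le x_0}W+Cx_0^{n-2}$. After integration in $\tau$, they vanish as $x_0\to0$, by \eqref{inner}.

Since $\psi_x\le0$ and $|\Delta\psi|\le Cx_1^{-2}\psi$, Gronwall's inequality and the limit $x_1\to\infty$ prove the first assertion. The constant $1$ solves \eqref{log}. When we compare $\varrho$ with it, the cutoff terms stay bounded, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the variables $\tau=t/T$ and $Y=y/L^n$, in which $TD=\partial_\tau+\partial_Y$. We consider sequences $\kappa_j\to0$ and time shifts $\tau_j$, where either $\tau_j=0$ for all $j$, or $\tau_j\to\infty$.

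\emph{Step 1: compactness.} By \eqref{grad}, \eqref{main} and \eqref{p2}, for each $Y_0>0$,
\begin{equation}\label{cpt}
\sup_\tau\int_{Y_0}^\infty\theta_Y^2\,dY+\sup_{\tau_1}\int_{\tau_1}^{\tau_1+1}\!\!\int_{Y_0}^\infty\theta_\tau^2\,dY d\tau\le C_{Y_0},\qquad|\theta-1|\le C\xi^{1-n/2}.
\end{equation}
Hence $\theta$ is uniformly H\"older continuous on $\tau\ge0$, $Y\ge Y_0$. On this set, \eqref{H3} gives
\[
|G|\le CL^{1-n/2}(1+\cD^{1/2}).
\]
Integrate $\mu Dv+v=\theta+vG$ along a characteristic over a time interval of length $\min\{t,T^{1/2}\}$. Since the initial data tend to the constant state at infinity, we find that $v-\theta\to0$ uniformly on $\tau\ge0$, $Y\ge Y_0$.

Along a subsequence, the shifted functions $v$ and $\theta$ therefore converge to a common limit $\Theta$. The convergence is uniform for bounded $\tau$ and $Y\ge Y_0$. The function $V/L^n$ converges locally uniformly to $x^n/n:=\int_0^Y\Theta\,dY'$. The map $Y\mapsto x^n/n$ is bi-Lipschitz, so the convergence also holds in the variables $(\tau,x)$.

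\emph{Step 2: the equation.} Integrating the equation for $\pi$ from $0$ to $y$, we get
\[
\gamma P-(\gamma-1)f=-(\gamma-1)f(t,0)-\ve\pi-\frac1T\partial_\tau\int_0^y\pi+\int_0^y\big((\gamma-1)[S]-\dot b\,\partial_b\bar\pi\big).
\]
For bounded $Y$ we have
\[
\int_0^y(|\pi|+|\partial_b\bar\pi|)\le CL^{n/2},\qquad \int_0^y|[S]|\le CL^{n/2}\cD+CL^{n/2-1}\cD^{1/2}.
\]
Also $\int_0^\infty\cD\,d\tau\le CL^{-n}$ and $\int_0^\infty\pi^2dY\le CL^{-n}$. Hence the right side of the identity tends to zero as a distribution in $(\tau,Y)$.

On the other hand, \eqref{ode} and \eqref{s7} give $\gamma\bar Q-(\gamma-1)\bar g=\gamma\ve\theta^*+O(1/s)$. The functions $Q$ and $g=\ve(r/L)^{2n-2}\theta_Y/v$ are bounded in $L^2_{\rm loc}$ of the variables $(\tau,Y)$. For $Q$ this follows from $P^2\le y\cD$. By Lemma \ref{kappa0}, we conclude that
\[
Q/\ve\rightharpoonup\theta^0_\infty+c_p^{-1}x^{n-1}\Theta_x .
\]

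We have $TD(V/L^n)=Q/\ve$. So, for every test function $\psi(\tau,X)$ supported in $X>0$,
\[
\iint\big(\psi_\tau+\psi_XQ/\ve\big)(\tau,V/L^n)\,dYd\tau=0 .
\]
Passing to the limit and using $dY=\varrho\,x^{n-1}dx$, we obtain \eqref{log} in the weak sense. The solution is H\"older continuous and bounded above and below. It is therefore smooth, by interior parabolic regularity.

\emph{Step 3: the inner region.} Let $0<x_0\le1$. By the definition of $\cZ$,
\[
\sup_{\xi\le x_0}z^2\le2\|z/s\|\,\|sz_y\|_{L^2(\xi\le x_0)}\le C(x_0L)^{(n+2)/2}\kappa^{-1/2}\cZ\le Cx_0^{5/2}\,T\cZ .
\]
For $\xi\le x_0$ and $\tau\ge x_0^n$, we have $\chi=0$ and hence $z=\zeta$. Using \eqref{main}, and then \eqref{relax}, we get
\[
\int_0^\infty\sup_{\xi\le x_0}(\zeta^2+\vp^2)\,d\tau\le Cx_0^{5/2}+C/T .
\]
By \eqref{s1} and Lemma \ref{kappa0}, the stationary solution differs from $(v^0,\theta^0)$ by at most $Cx_0+o(1)$ on $\xi\le x_0$, uniformly in $b$. Therefore
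\begin{equation}\label{near}
\limsup_{\kappa\to0}\ \sup_{\tau_1\ge0}\int_{\tau_1}^{\tau_1+1}\sup_{\xi\le x_0}\big(|v-v^0|^2+|\theta-\theta^0|^2\big)\,d\tau\le Cx_0^2 .
\end{equation}
This bound holds whether we compare the functions at equal $y$ or at equal $r$. Indeed, $v^0$ and $\theta^0$ are Lipschitz in $\log r$, and the relative difference of the radii at $y$ is at most $C\sup_{(0,y)}|v-v^0|$. Fatou's lemma now shows that every limit satisfies
\begin{equation}\label{near2}
\int_{\tau_1}^{\tau_1+1}\sup_{x\le x_0}|\Theta-\theta^0_\infty|^2d\tau\le Cx_0^2 .
\end{equation}
In particular, every limit is admissible.

\emph{Step 4: identification of the limit.} If $\tau_j=0$, then $\Theta(0,\cdot)=1$, and Lemma \ref{comp} shows that the limit is unique. This proves existence and uniqueness in (i), and it proves (ii) on bounded intervals of $\tau$.

Suppose now that $\tau_j\to\infty$, so that the limit is defined for all $\tau\in\mathbb R$. We have $b\to0$. By \eqref{s6}, \eqref{s7} and Lemma \ref{kappa0}, the rescaled stationary solutions converge to $\bar\Theta$. Regard $\Theta$ and $\bar\Theta$ as functions of $Y$. The term $\|\ve m\vp/y\|^2$ in $\cD$ gives
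\[
\int_{-\infty}^\infty\!\int_{Y_1}^{Y_2}|\Theta-\bar\Theta|^2\,dYd\tau<\infty\qquad(0<Y_1<Y_2<\infty).
\]
Hence $\Theta(\tau'_i,\cdot)\to\bar\Theta$ locally uniformly in $Y>0$, and thus in $x>0$, along some sequence $\tau'_i\to-\infty$.

For small $b'>0$, the function
\[
\bar\Theta_{b'}:=1+b'-(1+b'-\theta^0_\infty)\phi
\]
is an admissible stationary solution, and $\bar\Theta_{b'}\ge\bar\Theta$. By \eqref{cpt}, the function $(1/\bar\Theta_{b'}-1/\Theta)_+$ is supported in a bounded interval independent of $\tau$. Its integral against $x^{n-1}dx$ therefore tends to zero along $\tau'_i$. Lemma \ref{comp} gives $\Theta\le\bar\Theta_{b'}$ at all times. In the same way, $\Theta\ge\bar\Theta_{-b'}$. Letting $b'\to0$, we obtain $\Theta=\bar\Theta$.

\emph{Step 5: conclusion.} Let $\Theta$ now be the solution in (i), and let $\tau_j\to\infty$. Choose $\kappa_j\to0$ so fast that the rescaled temperature at time $\tau_j$ is within $1/j$ of $\Theta(\tau_j,\cdot)$ on $x\ge x_0$. Step 4 then gives $\Theta(\tau_j,\cdot)\to\bar\Theta$ uniformly there. This completes the proof of (i).

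If (ii) failed, it would fail along some sequence $(\kappa_j,\tau_j)$ with $\tau_j$ bounded or with $\tau_j\to\infty$. Step 4 and (i) exclude both possibilities.

To prove (iii), split the domain at $r=x_0L$. On the outer part, use (ii) and the fact that $v^0$ and $\theta^0$ tend to $\theta^0_\infty$ at infinity. On the inner part, use \eqref{near} and \eqref{near2}. The upper limit in (iii) is thus at most $Cx_0^2$, and $x_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{s6} and Lemma \ref{kappa0}, we have $\bar\theta(Lx)\to\bar\Theta(x)$ uniformly on $x\ge x_0$. If $t_\kappa/T\to\infty$, the convergence therefore follows from Theorem \ref{thm2} (i) and (ii).

Conversely, suppose that $t_\kappa/T\to\tau<\infty$ along a subsequence. Then $\theta(t_\kappa,Lx)\to\Theta(\tau,x)$. By Lemma \ref{comp}, the function $\Theta(\tau,\cdot)-1$ is integrable against $x^{n-1}dx$. But $\bar\Theta-1$ is asymptotic to a nonzero multiple of $x^{2-n}$, so it is not integrable on $x\ge x_0$. The two limits are therefore different there.
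\end{proof}

\end{document}
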